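\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\MM}{\mathcal M}
\newcommand{\BM}{\overline{\mathcal M}}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbR}{\mathbb R}
\newcommand{\Eff}{\operatorname{Eff}}
\newcommand{\BEff}{\overline{\operatorname{Eff}}}

\title[Extremal boundary strata]{The sharp range of extremality for boundary strata of moduli spaces of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the triples $(g,n,k)$ for which all codimension $k$ boundary strata of $\BM_{g,n}$ are extremal. Apart from the case of points, this happens exactly when $g\leq 1$, or $k\leq 3$, or $(n,k)=(0,4)$. In these cases the strata are extremal even in the pseudoeffective cone. For a large class of strata of arbitrary genus and codimension, we also show that the smallest face of the pseudoeffective cone containing the stratum is generated by boundary strata.
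\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

The moduli space $\BM_{g,n}$ of stable pointed curves is stratified by dual graphs. This paper asks in which codimensions all the closed strata span extremal rays of the effective cone $\Eff^k(\BM_{g,n})$, or of its closure $\BEff^k(\BM_{g,n})$.

Chen and Coskun \cite{CC} proved that the codimension two strata of $\BM_g$ and $\BM_{0,n}$ are extremal in the effective cone, as are certain strata of higher codimension. Building on work of Schaffler \cite{Schaffler}, Blankers \cite{Blankers} treated all strata in genus zero and conjectured that every stratum of every $\BM_{g,n}$ is extremal. Choi proved this for strata of rational tails type and for some further codimension two strata \cite{Choi2}, and for the one-dimensional strata of $\BM_{1,n}$ \cite{Choi1}. He also showed that some one-dimensional strata in higher genus are not extremal \cite[Theorem 1.3]{Choi1}, so the conjecture can hold only in a restricted range. We find that range.

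\subsection*{Main Results}
\begin{enumerate}[label={\upshape(\roman*)}]
\item Every boundary stratum of $\BM_g$ of codimension at most four is extremal in the pseudoeffective cone (Theorem~\ref{thm:unmarked}).
\item The same holds for every boundary stratum of $\BM_{g,n}$ of codimension at most three (Theorems~\ref{thm:three} and~\ref{thm:one}).
\item The same holds for every boundary stratum of $\BM_{0,n}$ and of $\BM_{1,n}$ (Theorem~\ref{thm:one}).
\item In each remaining case with $k<3g-3+n$, some stratum of codimension $k$ is not extremal in the effective cone (Theorem~\ref{thm:non}).
\item Suppose that $g\leq 2$, or that after forgetting the marked points the dual graph does not have both a rational vertex of valence three and one of higher valence. Then the smallest face of the pseudoeffective cone containing the stratum is generated by strata whose vertices have the same genera and valences (Theorem~\ref{thm:face}).
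\end{enumerate}

Statements (i)--(iv) combine to give the following.

\begin{theorem}
\label{thm:main}
Let $0\leq k<3g-3+n$. The following conditions are equivalent.
\begin{enumerate}[label={\upshape(\alph*)}]
\item All codimension $k$ boundary strata are extremal in $\Eff^k(\BM_{g,n})$.
\item All codimension $k$ boundary strata are extremal in $\BEff^k(\BM_{g,n})$.
\item $g\leq 1$, or $k\leq 3$, or $(n,k)=(0,4)$.
\end{enumerate}
\end{theorem}

In particular, Blankers' conjecture holds on $\BM_{g,n}$ exactly when $g\leq 1$, or $g=2$ and $n\leq 1$. We do not classify the individual extremal strata outside the range (c), a problem raised in \cite[Question 12.4]{Choi1}. For the strata in (v), that problem is reduced to one about a cone with finitely many known generators.

Our starting point is the principle of \cite[Proposition 2.1]{CC}, extended to nef divisors in \cite{Choi2}: a positive class vanishing on a cycle vanishes on each of its summands. We apply it to kappa classes and to Segre classes of Hodge bundles of cyclic covers. Their curvature determines much of the tangent space of any summand. Curvature was used in a related way by Keel and Sadun \cite{KeelSadun}, and Hodge bundles of cyclic covers were used as a source of nef divisors by Fedorchuk \cite{Fedorchuk}. Marked points are handled by induction along forgetful maps, which also play a role in \cite{Blankers}. What remains is to study positive relations among the strata themselves.

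Sections~\ref{sec:prelim} and~\ref{sec:moduli} contain background, and Section~\ref{sec:decomp} proves (v). Statements (i), (ii), (iii) and (iv) are the subjects of Sections~\ref{sec:unmarked}, \ref{sec:three}, \ref{sec:one} and~\ref{sec:non}, respectively.

\section{Preliminaries on pseudoeffective cycles}
\label{sec:prelim}

We work over $\bbC$ and use real coefficients. Let $X$ be a smooth proper Deligne--Mumford stack with projective coarse space, viewed as a K\"ahler orbifold. By a \emph{current of dimension $d$} we always mean a closed strongly positive current of bidimension $(d,d)$. Two currents have the same \emph{class} if they have the same pairing with every algebraic cohomology class. A current is \emph{irreducible} if it spans an extremal ray in the cone of currents.

The currents of degree one with respect to an ample divisor form a compact convex set. Hence the classes of currents form a closed salient cone containing $\BEff_d(X)$. By the theorems of Krein--Milman and Carath\'eodory, every element of this cone is a finite sum of classes of irreducible currents. A reader interested only in the effective cone may take the irreducible currents below to be subvarieties.

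By strong positivity, a current $T$ is the integral of tangent $d$-planes against a positive measure on the Grassmann bundle. We fix such a measure, and \emph{almost every plane of $T$} refers to it. We use the following facts, applied in orbifold charts.

\begin{enumerate}[label={\upshape(C\arabic*)}]
\item The part of $T$ carried by a closed subvariety is closed. A current carried by a submanifold comes from a current on it, so its planes are tangent to it. A current of finite mass on a Zariski open set remains closed when extended by zero. See \cite[III.2]{Demailly}.
\item Let $f:Y\to X$ be a surjection of such stacks with equidimensional fibers. Then $f^*$ extends continuously from smooth forms to currents, and $f^*T$ has no mass over a set on which $T$ has no mass \cite[Theorem 1.1]{DinhSibony}. It induces the usual map on cohomology. (For orbifolds, regularize on a smooth projective variety finite over $X$ and use continuity.)
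\end{enumerate}

By (C2), if $L_1,\dots,L_D$ are nef on $Y$, then multiplication by $f_*(L_1\cdots L_D)$ preserves the cone of classes of currents. To show that such a product is nonzero we use a standard estimate.

\begin{lemma}
\label{lem:metric}
Let $L_1,\dots,L_d$ be nef line bundles on $X$ with semipositive singular metrics. Suppose that the metrics are smooth on a Zariski open set $U$, with Chern forms $\theta_i$. Then every current $T$ of dimension $d$ satisfies
$$L_1\cdots L_d\cdot T\geq\int_U T\wedge\theta_1\wedge\cdots\wedge\theta_d.$$
\end{lemma}

\begin{proof}
Let $\varphi_i$ be the weight of the metric on $L_i$. Choose sections $s_j$ of an ample line bundle $A$ with common zero locus $X\setminus U$, and smooth positive weights $\varphi_{i,\varepsilon}$ on $L_i+\varepsilon A$. A regularized maximum of $\varphi_i+\varepsilon\log\sum|s_j|^2$ and $\varphi_{i,\varepsilon}-C$ is a smooth semipositive weight on $L_i+\varepsilon A$. For large $C$, its Chern form is at least $\theta_i$ on a given compact subset of $U$. Integrate against $T$, exhaust $U$, and let $\varepsilon\to 0$.
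\end{proof}

\section{Preliminaries on moduli spaces of curves}
\label{sec:moduli}

Let $G$ be a stable graph. A vertex $w$ has a \emph{type} $(h_w,m_w)$, consisting of its genus and its valence, legs included. Its \emph{dimension} and \emph{area} are
$$d_w=3h_w-3+m_w,\qquad a_w=2h_w-2+m_w.$$
The areas add up to $2g-2+n$. A vertex of type $(0,3)$ is a \emph{tripod}, and all other vertices are \emph{moving}. Put $\BM_w=\BM_{h_w,m_w}$ and $\BM_G=\prod_w\BM_w$. Let $\xi_G:\BM_G\to\BM_{g,n}$ be the gluing map, and put $[G]=\xi_{G*}[\BM_G]$. For $g\geq 2$, the \emph{core} of $G$ is obtained by forgetting all legs and stabilizing.

A \emph{gap} of $G$ is a connected component of the topological space obtained by deleting the moving vertices. Thus it is a single leg, a single edge, or a connected union of tripods with their edges and legs. Two graphs are \emph{equivalent} if one is obtained from the other by replacing each gap by one with the same first Betti number, the same legs and the same attaching half-edges. Any two points of a moduli space of curves have proportional classes, so equivalent graphs have the same class $[G]$.

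A \emph{cut} at a moving vertex $w$ is either a boundary divisor of $\BM_w$ or a half of an edge at $w$. Its class is that divisor in the first case and $-\psi$ in the second. A cut determines a node. If the node is separating, each side has a \emph{label}, consisting of its genus and its set of legs. The pullback to $\BM_G$ of a separating boundary divisor is the sum of the classes of the cuts with the corresponding labels.

We use the Arbarello--Cornalba classes $\kappa_b=\pi_*\psi_{m+1}^{b+1}$. They restrict to $\BM_G$ as the sums of the kappa classes of the factors, and $\kappa_1$ is ample. See \cite{ACG} for these facts. We need the following positivity properties on $\BM_{h,m}$.

\begin{enumerate}[label={\upshape(P\arabic*)}]
\item Each $\psi_x$ is nef, and is big on every subvariety meeting the interior \cite[Section 4]{Keel}. By Nakamaye's theorem \cite{Birkar}, its augmented base locus lies in the boundary. So it has a semipositive singular metric which is smooth and strictly positive on $\MM_{h,m}$.
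\item The class $\kappa_1-\lambda_1$ is nef. It vanishes on $\BM_{1,1}$ and is big on every other $\BM_{h,m}$ with $m\geq 1$. Indeed, on $\BM_h$ it is the nef class $11\lambda_1-\delta$ \cite{CornalbaHarris}, and $\kappa_1=\pi^*\kappa_1+\psi_m$.
\end{enumerate}

The stack of twisted $\mu_r$-covers is smooth, with coarse space finite over that of $\BM_{h,m}$ \cite{ACV}. Its points over a smooth pointed curve $(C,\Sigma)$ are the characters $\chi$ of $\pi_1(C\setminus\Sigma)$ with $\chi^r=1$. Let $\EE_\chi$ be the corresponding eigenbundle of the Hodge bundle of the cover. Let $s_i(\chi)$ be its Segre class, the pushforward of the appropriate power of $\OO(1)$ on $\PP(\EE_\chi)$. For the trivial character, $s_i(\chi)=\lambda_i$.

\begin{enumerate}[label={\upshape(P\arabic*)}, start=3]
\item The bundle $\EE_\chi$ is nef \cite{Kollar}. Over a boundary stratum, its total Chern class is the product of those attached to the vertices. Mumford's relation $c(\EE_\chi^\vee)c(\EE_{\bar\chi})=1$ holds \cite{BGP}, so $s_i(\chi)=c_i(\EE_{\bar\chi})$. If $\chi\neq 1$, the ranks of $\EE_\chi$ and $\EE_{\bar\chi}$ add up to at most $2h-2+m$. Hence in this case
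$$s_i(\chi)s_j(\bar\chi)=0\quad\text{for } i+j\geq 2h-2+m.$$
\item If the local monodromies are $e^{2\pi\sqrt{-1}u_x}$ with $0\leq u_x<1$, then $c_1(\EE_\chi)$ equals $\lambda_1+\frac12\sum_x u_x(1-u_x)\psi_x$ minus an effective boundary divisor. This is the degree one part of Chiodo's formula \cite{Chiodo}.
\item The $L^2$ metric induces a semipositive singular metric on $\OO(1)$, smooth over the interior. By Griffiths' curvature formula \cite{Griffiths}, the resulting form for $s_i(\chi)$ is a positive multiple of the average of $\theta_e^i$ over unit vectors $e\in\EE_\chi$. Here $\theta_e$ is the semipositive $(1,1)$-form whose value on a tangent vector $\zeta$ is the squared norm of the functional $e'\mapsto\langle\zeta,ee'\rangle$ on $\EE_{\bar\chi}$. Its null space is the annihilator of $e\cdot\EE_{\bar\chi}\subset H^0(2K_C+\Sigma)$.
\end{enumerate}

A \emph{piece} is a pair $(G,T)$, where $T$ is an irreducible current on $\BM_G$ with no mass on the boundary. Its class is that of $\xi_{G*}T$. By (C1), an irreducible current on $\BM_{g,n}$ is carried by one open stratum and lifts to the corresponding $\BM_G$. An extreme point of the set of lifts is a piece. Thus the class of any current is a finite sum of classes of pieces. We call such an expression a \emph{decomposition}.

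At an interior point $(C_w,\Sigma_w)_w$ of $\BM_G$, the tangent space is $\bigoplus V_w$, where $V_w$ is dual to $H^0(2K_w+\Sigma_w)$. Let $\alpha_w$ be a K\"ahler form on $\BM_w$ of class $\kappa_1$. A \emph{multidegree} of a subspace $P\subset\bigoplus V_w$ is a tuple $(b_w)$ with sum $\dim P$ such that $\bigwedge\alpha_w^{b_w}$ is nonzero on $P$. Simultaneous diagonalization shows that, for fixed $w$, the entry $b_w$ takes all values from $\dim(P\cap V_w)$ to the dimension of the projection of $P$ to $V_w$. A \emph{multidegree of $T$} is a tuple with $\int T\wedge\bigwedge\alpha_w^{b_w}>0$.

A \emph{projection} is a map $f=\prod f_w:\BM_G\to\prod B_w$, where each $f_w$ is either the map to a point or forgets some, possibly none, of the special points.

\begin{lemma}
\label{lem:piece}
Let $(G,T)$ be a piece and $f$ a projection.
\begin{enumerate}[label={\upshape(\roman*)}]
\item If almost every plane lies in $\ker df$, then $T$ is supported on one fiber of $f$.
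\item If almost every plane contains $\ker df$, then $T=f^*S$ for an irreducible current $S$.
\item Suppose that almost every plane which surjects onto $V_w$ contains $V_w$. Then either almost all planes contain $V_w$, or almost none do.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the current $(\phi\circ f)T$ is closed for every smooth function $\phi$, and irreducibility gives the claim. In (ii), $T$ is killed by contraction with vertical vector fields, hence also by their Lie derivatives. On the interior $f$ is a submersion with connected fibers, so $T$ is a pullback there. Now apply (C1) and (C2).

For (iii), write $T=T_1+T_2$ according to whether the plane contains $V_w$. As forms with measure coefficients, $T_1$ has degree zero and $T_2$ has degree at least two in the differentials coming from $\BM_w$. So $dT=0$ implies $dT_1=dT_2=0$, and one of the two vanishes.
\end{proof}

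\section{Decompositions of boundary strata}
\label{sec:decomp}

In this section $\Gamma$ is a stable graph whose stratum has dimension $d$, and $H=\sum_{v\in\Gamma}h_v$. We first describe the planes of any piece appearing in $[\Gamma]$.

Let $V_w^0\subset V_w$ be the space of deformations that fix the unpointed curve $C_w$. Its dimension is $a_w-1$ if $h_w\leq 1$, and is $m_w<a_w-1$ if $h_w\geq 2$. Zero entries are ignored when a tuple is regarded as a partition.

\begin{proposition}
\label{prop:planes}
Let $(G,T)$ be a piece of a decomposition of $[\Gamma]$. For almost every plane $P$ of $T$, there are a set $W_2$ of vertices of $G$ of genus at least two and a set $W_1$ of vertices of genus one such that
$$P=\Big(\bigoplus_{w\in W_2}V_w\Big)\oplus P_1\oplus P_0.$$
Here $P_1\subset\bigoplus_{W_1}V_w$ is the preimage of a subspace $\overline P\subset\bigoplus_{W_1}V_w/V_w^0\cong\bbC^{W_1}$, and $P_0\subset\bigoplus_{w\notin W_1\cup W_2}V_w^0$. Moreover, if $J\subset W_1$ and $\overline P\to\bbC^J$ is bijective, then $(h_w)_{w\in W_2\cup J}$ is a partition of $H$ refining $(h_v)_{v\in\Gamma}$.
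\end{proposition}

\begin{proof}
Let $P$ lie in the support of the measure defining $T$. Choose a general divisor $D_w$ of $h_w$ points on each $C_w$. For $p\in C_w\setminus\Sigma_w$, let $\zeta_p\in V_w$ be evaluation of quadratic differentials at $p$. Let $S_w$ be the $h_w$-dimensional span of the $\zeta_p$ with $p\in D_w$, and put $N=P\cap\bigoplus S_w$.

\smallskip
\emph{Step 1. For every multidegree $(b_w)$ of $N$, there is a map $\phi$ from the vertices of $G$ to those of $\Gamma$ such that $\sum_{\phi(w)=v}b_w\geq h_v$ for all $v$.}

Suppose that there is no such map. Add many new legs at each vertex of $G$, making all valences even, and call the result $G^+$. Let $\pi$ forget the new legs, and select one new leg $x_w$ at each $w$. Let $T^+$ be the pullback of $T$ to $\BM_{G^+}$. Its class is a summand of $\pi^*[\Gamma]$. Choose positions for the new points away from $D_w$, giving divisors $\Sigma_w^+\supset\Sigma_w$, and put $P^+=(d\pi)^{-1}P$.

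Choose line bundles $L_w$ with $2L_w\sim\Sigma_w^+$. The associated double covers glue. They give a character $\chi_0$ of order two on a nearby smooth curve, with monodromy $-1$ around every marked point and every vanishing cycle. Its eigenspace at $w$ is $E_w=H^0(K_w+L_w)$. Since $\deg L_w$ is large, there are $e_w,e'_w\in E_w$ with common zero divisor exactly $D_w$. The kernel of $(s,s')\mapsto e_ws+e'_ws'$ on $E_w\oplus E_w$ is $H^0(\OO(D_w))=\bbC$. Counting dimensions gives
$$e_wE_w+e'_wE_w=H^0(2K_w+\Sigma_w^+-D_w).$$
Put $e=(e_w)$ and $e'=(e'_w)$. By (P5), the null space of $\theta_e+\theta_{e'}$ on $P^+$ consists of the combinations of evaluations at the points of the $D_w$ that lie in $P^+$. It is a copy of $N$, with the same multidegrees. Hence, for some $i,j$ with $i+j=\dim P^+-\dim N$, the form given by (P1) and (P5) for the class
\begin{equation}
\label{eq:eta}
s_i(\chi)\,s_j(\bar\chi)\prod_w\psi_{x_w}^{b_w}
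\end{equation}
is positive on $P^+$ when $\chi=\chi_0$.

For even $r$, consider the $r^{2g}$ characters with $\chi^r=1$ and with monodromy $-1$ around every marked point. Let $\eta_r$ be the average of \eqref{eq:eta} over them, that is, its pushforward from the corresponding components of the stack of covers divided by the degree. The class $\eta_r$ is nonnegative on all currents.

For unitary $\chi$ near $\chi_0$, all local monodromies on the curves $C_w$ stay near $-1$. So the eigenspaces at the vertices have constant dimension, and they vary continuously with $\chi$ and with the curves, together with their $L^2$ metrics and their multiplication maps. The form representing \eqref{eq:eta} is therefore bounded below by a positive constant in a neighborhood of $(P^+,\chi_0)$. The proportion of our characters lying in a fixed neighborhood of $\chi_0$ is bounded away from zero as $r\to\infty$. By Lemma~\ref{lem:metric}, there is a constant $c>0$ such that
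\begin{equation}
\label{eq:lower}
\eta_r\cdot\pi^*[\Gamma]\geq\eta_r\cdot T^+\geq c\quad\text{for all large even } r.
\end{equation}

On the other hand, $\pi^*[\Gamma]$ is the sum of the classes of the graphs obtained by distributing the new legs over $\Gamma$. Fix one of these graphs, and suppose that $\chi$ is nontrivial on each vertex of positive genus. By (P3), in a nonzero term of \eqref{eq:eta} the Segre classes have degree at most $d_v-h_v$ at such a vertex. The $\psi$ classes must then have degree at least $h_v$ there, and the positions of the legs $x_w$ would define a map $\phi$. So these characters contribute zero.

The characters that are trivial on some vertex of positive genus form a proportion $O(r^{-2})$ of the total. Their contributions per unit of covering degree are bounded independently of $r$. Indeed, $c_1^i-s_i$ is a nonnegative combination of Schur classes, which are nonnegative for nef bundles \cite[Section 8.3]{Lazarsfeld}. By (P4), the contributions are thus bounded by the top power of the sum of all $\lambda_1$ and $\psi$ classes of the factors. It follows that $\eta_r\cdot\pi^*[\Gamma]=O(r^{-2})$, contradicting \eqref{eq:lower}.

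\smallskip
\emph{Step 2. The structure of $P$.}

Let $W$ be the set of vertices at which $N$ has a nonzero projection. Write $V_W=\bigoplus_WV_w$, $S_W=\bigoplus_WS_w$ and $P_W=P\cap V_W$. If $w\in W$, some $\zeta_p$ with $p\in D_w$ lies in the span of $P_W$ and the other evaluations spanning $S_W$. The divisors are general, so this remains true when $p$ moves in an open subset of $C_w$ and the other points stay fixed. These $\zeta_p$ span $V_w$. Hence $V_W=P_W+S_W$, and $P_W$ has codimension $\sum_Wh_w-\dim N$ in $V_W$.

Choose nonzero forms $\omega_w\in H^0(K_w)$ at the vertices of positive genus. Let
$$\mu_\omega:\bigoplus V_w\to\bigoplus H^0(K_w)^\vee$$
be the surjection dual to multiplication by these forms. Since $\lambda_{H+1}\cdot[\Gamma]=0$, we have $\lambda_{H+1}\cdot T=0$. By (P5) and Lemma~\ref{lem:metric}, the rank of $\mu_\omega$ on $P$ is at most $H$. Together with Step 1, this gives
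$$H\geq\dim\mu_\omega(P)\geq\dim\mu_\omega(P_W)\geq\dim N\geq H.$$
So equality holds throughout. This means that, for every $\omega$, the space $P_W$ contains $V_W\cap\ker\mu_\omega$ and $\mu_\omega(P)=\mu_\omega(P_W)$. In particular, $P$ is the direct sum of $P_W$ and a subspace $P_0\subset\bigoplus_{w\notin W}V_w$ killed by every $\mu_\omega$.

As $\omega$ varies, the kernels in $V_w$ span $V_w$ if $h_w\geq 2$ and $V_w^0$ if $h_w=1$. This gives the asserted form of $P_W$, with $W=W_1\cup W_2$. The space $P_0$ is killed by the differentials of the period maps. The period map is an immersion off the hyperelliptic locus, and so is its restriction to that locus \cite{OortSteenbrink}. By (C1), $P_0\subset\bigoplus V_w^0$ for almost every $P$.

Finally, $N$ is the direct sum of $\bigoplus_{W_2}S_w$ and a subspace of $\bigoplus_{W_1}S_w$ mapping isomorphically onto $\overline P$. So $(h_w)_{w\in W_2\cup J}$ is a multidegree of $N$. Its sum is $H$, and Step 1 gives the refinement.
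\end{proof}

It follows that every multidegree $(b_w)$ of $T$ has $b_w=d_w$ on some set $W_2\cup J$ as above, and $b_w<d_w$ at all other vertices of positive genus.

Applying (P1) and Lemma~\ref{lem:metric} on the universal curves over the factors gives $\prod_{b_w>0}\kappa_{b_w}\cdot T>0$. This monomial is then nonzero on $[\Gamma]$, so the partition $(b_w)$ refines $(d_v)_{v\in\Gamma}$. We call the multidegree \emph{principal} if the two partitions are equal, and \emph{full} if $b_w\in\{0,d_w\}$ for all $w$.

A piece is \emph{standard} if $T=f^*S$ for a projection $f$, where the support of $S$ maps to a point in each factor $B_w$ of dimension at least two. The one-dimensional factors have coarse space $\PP^1$. So the class of $S$ is a nonnegative combination of products of such factors and zero-dimensional strata. Since $f$ is flat, \emph{the class of a standard piece is a nonnegative combination of strata}.

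\begin{proposition}
\label{prop:types}
Consider a decomposition of $[\Gamma]$.
\begin{enumerate}[label={\upshape(\roman*)}]
\item If a principal multidegree of a piece is full, then the vertices in its support have the same types as the moving vertices of $\Gamma$, counted with multiplicity.
\item If all principal multidegrees of all pieces are full, then all multidegrees are principal and all pieces are standard.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $\Gamma$ has an edge. For (i), let $U$ be the support. The pushforward of $T$ to $\prod_U\BM_w$ is a positive multiple $c_U$ of the fundamental class. Hence a product of the classes $\kappa_b$, $\lambda_j$ and $\kappa_1-\lambda_1$ that is nonzero on $\prod_U\BM_w$ is nonzero on $[\Gamma]$. By (P2), $U$ has at least as many vertices of type $(1,1)$ as $\Gamma$.

Call a vertex \emph{large} if it is moving and not of type $(1,1)$, and attach to it the interval $I_w=[d_w-h_w,d_w]$ of positive integers. Choose $i_w\in I_w$ for each large $w\in U$. For $j=d-\sum i_w$, the class $\lambda_j\prod\kappa_{i_w}$ is positive on $\prod_U\BM_w$ by (P1) and (P5), hence on $[\Gamma]$. In a nonzero term, each large vertex of $\Gamma$ receives a kappa factor. So $U$ and $\Gamma$ have the same number of large vertices, and the $i_w$ can be matched bijectively with intervals of $\Gamma$ containing them.

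The right endpoints of the two families of intervals agree because the multidegree is principal. The left endpoints have sum $d-H$ in both families, so the matching shows that they agree too. For integers $x<y$, the matching also shows that the number of intervals meeting $(-\infty,x]\cup[y,\infty)$ is no greater for $U$ than for $\Gamma$. By inclusion and exclusion, the number $c(x,y)$ of intervals containing $[x,y]$ is no smaller for $U$ than for $\Gamma$. However,
$$\sum_{x<y}c(x,y)=\sum_{w\text{ large}}\binom{h_w+1}{2}$$
is no greater for $U$, because the genera in $U$ refine those in $\Gamma$ by Proposition~\ref{prop:planes}. So all the numbers $c(x,y)$ agree. Together with the endpoints they determine the intervals, and hence the types.

For (ii), let $\eta=\prod\kappa_{d_v}$, the product over the moving vertices of $\Gamma$. A nonzero term in the expansion of $\eta\cdot T$ over the factors gives a multidegree of $T$ which coarsens $(d_v)$, and is therefore principal. By (i),
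$$\eta\cdot T=\Big(\sum_Uc_U\Big)\,\eta\cdot[\Gamma],\qquad\kappa_1^d\cdot T\geq\Big(\sum_Uc_U\Big)\,\kappa_1^d\cdot[\Gamma],$$
where $U$ runs over the supports of the principal multidegrees. The inequality is strict if $T$ has another multidegree. Summing over the pieces shows that this cannot happen.

All multidegrees are now full. If $d_w\geq 2$, almost every plane therefore contains $V_w$ or projects to zero in it. By Lemma~\ref{lem:piece}, $T$ is standard.
\end{proof}

By a \emph{relation} for $\Gamma$ we mean an identity $[\Gamma]=\sum c_i[G_i]$ with all $c_i>0$. A stratum has just one multidegree, which is full. Hence \emph{in every relation, each $G_i$ has the same vertex types as $\Gamma$, and $\sum c_i=1$}. The number of tripods is determined by the total area.

\begin{lemma}
\label{lem:forget}
Let $\pi:\BM_{g,n}\to\BM_{g,n-1}$ forget the leg $x$, and denote the image of a graph by a prime.
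\begin{enumerate}[label={\upshape(\roman*)}]
\item If all decompositions of $[\Gamma']$ consist of standard pieces, then so do those of $[\Gamma]$.
\item A relation $[\Gamma]=\sum c_i[G_i]$ induces a relation $[\Gamma']=\sum c_i'[G_i']$. Moreover, $x$ lies on a tripod of $G_i$ if and only if it lies on a tripod of $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(G,T)$ be a piece of a decomposition, with $x$ at the vertex $w$. Suppose first that $x$ lies on a tripod of $\Gamma$. Then $\psi_x\cdot[\Gamma]=0$, so $\psi_x\cdot T=0$. By (P1) and Lemmas~\ref{lem:metric} and~\ref{lem:piece}, either $w$ is a tripod or $T$ lies over one point of $\MM_w$. In both cases forgetting $x$ turns $T$ into a piece $T'$, and these pieces decompose $[\Gamma']$.

Otherwise $\pi_*[\Gamma]=0$, so $\pi^*\kappa_1^d\cdot T=0$. Then $w$ is moving and almost every plane contains $\ker d\pi$. By Lemma~\ref{lem:piece}, $T$ is the pullback of a piece $T'$. Since $\pi_*(\psi_x\cdot T)=(a_w-1)T'$, positive multiples of these pieces decompose $[\Gamma']$.

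In either case $T$ is standard if $T'$ is. Taking the pieces to be strata gives (ii).
\end{proof}

\begin{theorem}
\label{thm:face}
Suppose that $g\leq 1$, or that the core of $\Gamma$ has no tripod, or that the core has no moving rational vertex. Then every piece of every decomposition of $[\Gamma]$ is standard. Consequently, the smallest face of the pseudoeffective cone containing $[\Gamma]$ is generated by strata with the same vertex types as $\Gamma$.
\end{theorem}

The hypothesis holds whenever the core has at most three edges, and in particular for $g=2$.

\begin{proof}
The claim is clear on $\BM_{0,3}$ and $\BM_{1,1}$. By Lemma~\ref{lem:forget}, we may assume that $g\geq 2$ and $n=0$. Let $(G,T)$ be a piece.

Suppose that $\Gamma$ has no tripod, and let $s$ be its number of vertices. The multidegrees of $T$ refine $(d_v)$, so $G$ has $s'\geq s$ vertices. By Proposition~\ref{prop:planes}, almost every plane satisfies
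$$2g-2-s=d-H=\sum_{w\in W_1\cup W_2}(a_w-1)+\dim P_0\leq 2g-2-s'.$$
So equality holds. Thus $W_2$ contains all vertices of genus at least two, and $P_0$ is the sum of all the remaining $V_w^0$. By Lemma~\ref{lem:piece}, $T$ is pulled back from a product of copies of $\BM_{1,1}$, and is standard.

Now suppose that $\Gamma$ has $s$ moving vertices, all of positive genus. The support of a principal multidegree has $s$ elements. It contains a set $W_2\cup J$, which has at least $s$ elements by Proposition~\ref{prop:planes}. So the multidegree is full, and Proposition~\ref{prop:types} applies.

For the last assertion, let $[\Gamma]=\alpha+\beta$ with $\alpha$ and $\beta$ pseudoeffective. Decomposing both into pieces writes each as a nonnegative combination of strata, and the sum is a relation for $\Gamma$.
\end{proof}

We call $\Gamma$ \emph{isolated} if every graph in every relation for $\Gamma$ is equivalent to $\Gamma$. Under the hypothesis of Theorem~\ref{thm:face}, the class of an isolated graph is extremal in the pseudoeffective cone.

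\section{The pseudoeffective cones of $\BM_g$}
\label{sec:unmarked}

In this section $n=0$ and $\Gamma$ has at most four edges. We first treat the graphs not covered by Theorem~\ref{thm:face}.

\begin{lemma}
\label{lem:four}
The class of every piece of a decomposition of $[\Gamma]$ is a nonnegative combination of strata.
\end{lemma}

\begin{proof}
We may assume that $\Gamma$ has a tripod and a moving rational vertex. Its valences are then $(5,3)$ or $(4,3,1)$. Let $(G,T)$ be a piece.

In the first case $g=3$, $H=0$ and $d=2$. Almost every plane $P$ lies in $\bigoplus V_w^0$. If this space has dimension two, then $T$ is standard by Lemma~\ref{lem:piece}. Otherwise $G$ has one vertex, of type $(0,6)$ or $(1,4)$. We exclude these possibilities.

Choose $L$ with $2L\sim\Sigma$, so that $E=H^0(K+L)$ has dimension two. In genus zero, $\operatorname{Sym}^2E$ is the whole cotangent space. In genus one, the annihilator of $V^0$ is spanned by the section of $2L$ with divisor $\Sigma$. This section lies in $\operatorname{Sym}^2E$ only if $\Sigma$ is a sum of two members of $|L|$, which happens for at most three of the four choices of $L$. So we may assume that $\operatorname{Sym}^2E\to P^\vee$ is surjective. Its kernel is a line, which is not contained in $eE$ for general $e$. By (P5) and Lemma~\ref{lem:metric}, the average of $s_2(\chi)$ over double covers is positive on $T$. But it vanishes on $[\Gamma]$ by (P3), since the eigenbundles of double covers over $\BM_{0,5}$ have rank at most one.

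In the second case, let $h$ be the genus of the leaf. A principal multidegree has entries $3h-2$ and $1$. If the corresponding set $W_2\cup J$ had two elements, the multidegree would be full, contradicting Proposition~\ref{prop:types}(i). So this set consists of one vertex $w$, of type $(h,1)$. The degree count in Proposition~\ref{prop:types}(ii) still applies, because the other vertex contributes the same factor $\kappa_1$ to $\eta$ and to $\kappa_1^d$. So all multidegrees are principal.

If $h\geq 2$, Proposition~\ref{prop:planes} and Lemma~\ref{lem:piece} show that $T$ is the product of $\BM_w$ and a current of dimension one. For any $h$, the K\"unneth formula and the vanishing of $H^1$ of the factors now write the class of $T$ as a sum of terms $[\BM_w]\times\gamma\times[\mathrm{pt}]$. Here $w$ has type $(h,1)$, and $\gamma$ is a curve class on another factor which is nonnegative on nef divisors. That factor has area at most three, so its closed cone of curves is generated by strata \cite{GKM}.
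\end{proof}

It remains to study relations. We call the graphs with the same vertex types as $\Gamma$ \emph{candidates}. A function $\beta$ on the candidates is \emph{linear} if $\sum c_i[G_i]=0$ implies $\sum c_i\beta(G_i)=0$ for all real $c_i$. Constants are linear. If a real linear function attains its maximum or minimum at $\Gamma$, it has the same value on every graph in a relation for $\Gamma$. Also, if a relation involves only one graph other than $\Gamma$, the two graphs have the same class.

Let $\epsilon_x=\epsilon_{g-x}$, for $0<x<g$, denote the standard basis of $\bbR^{\lfloor g/2\rfloor}$. For a cut $\gamma$, put $\epsilon(\gamma)=\epsilon_x$ if it separates with one side of genus $x$, and $\epsilon(\gamma)=0$ if it does not separate. Let $D_{ij}$ be the cut that moves the half-edges $i$ and $j$ onto a new tripod.

\begin{lemma}
\label{lem:linear}
Suppose that all valences are at most four. Let $h\geq 1$, $m\geq 2$ and $a=2h-2+m$. Then
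$$\beta(G)=\sum_{v\text{ of type }(h,m)}\Big(a\sum_i\epsilon(i)-\sum_{i<j}\epsilon(D_{ij})\Big)$$
is linear, where $i$ and $j$ run over the half-edges at $v$. If $(h,m)=(1,3)$, the same is true with $13/3$ in place of $a$.
\end{lemma}

\begin{proof}
For a moving vertex $v$, define polynomials
$$F_v=\int_{\BM_v}e^{\sum t_b\kappa_b},\qquad R_v=\sum_{\gamma\text{ at }v}\epsilon(\gamma)\int_{\BM_v}[\gamma]\,e^{\sum t_b\kappa_b}.$$
Pairing $[G]$ with $\sum_{0<x\leq g/2}\epsilon_x\delta_x\,e^{\sum t_b\kappa_b}$ shows that $\sum_vR_v/F_v$ is linear. The polynomial $F_v$ is weighted homogeneous of degree $d_v$ and contains the monomial $t_{d_v}$, so it is irreducible. The polynomial $R_v$ has degree $d_v-1$. By uniqueness of partial fractions, the sum over the vertices of a given dimension is linear. A vertex of the same dimension as $(h,m)$ either has that type or is a leaf, and the contribution of a leaf does not depend on $G$. So the sum of the $R_v$ over the vertices of type $(h,m)$ is linear.

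Take the coefficient of $t_{d_v-1}$. The class $\kappa_{d_v-1}$ vanishes on a product of two positive-dimensional factors. By the string and dilaton equations, $\psi_i\kappa_{d_v-1}=a\,D_{ij}\kappa_{d_v-1}\neq 0$. This gives $\beta$. For type $(1,3)$, use also the coefficient of $t_1^2$ and the values $\psi_i\kappa_1^2=13/24$ and $D_{ij}\kappa_1^2=3/24$. The only other separating cut splits off an elliptic tail and contributes a constant.
\end{proof}

For $m=2$ the term $\epsilon(D_{12})$ is constant. For $m=3$, the cut $D_{ij}$ separates exactly when the third half-edge belongs to a bridge. Adding the coordinates of $\beta$, we find that for $m\in\{2,3\}$ the number of halves of bridges at vertices of type $(h,m)$ is linear. We call it the \emph{bridge count} of that type.

\begin{theorem}
\label{thm:unmarked}
Every boundary stratum of $\BM_g$ of codimension $k\leq 4$ is extremal in $\BEff^k(\BM_g)$. If $k\leq 3$, its graph is isolated.
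\end{theorem}

\begin{proof}
By Lemma~\ref{lem:four}, it suffices to consider relations. We go through the sequences of valences.

We begin with trees. Stars are determined by their vertex types. For the other trees, let $p$ be the least genus of a leaf. Up to a constant, the $\epsilon_p$-coordinate of $\beta/a$ counts the edges joining a leaf of genus $p$ to a bivalent vertex of the given type. For a chain with leaves of different genera, this fixes the type of the vertex next to the smaller leaf. For $(2,2,2,1,1)$ with equal leaves, it fixes the middle vertex. Thus $(2,2,1,1)$ is isolated, and at most two candidates remain for $(2,2,2,1,1)$. For $(3,2,1,1,1)$ there are three candidates only if the leaves have distinct genera, and then the count separates one from the other two.

Among the other graphs with $k\leq 3$, only $(3,3)$ and $(3,2,1)$ have two candidates. A bridge count distinguishes them, unless both vertices of $(3,3)$ are tripods. In that case they are equivalent. This proves the last assertion.

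For $k=4$, the sequences
$$(8),\ (7,1),\ (6,2),\ (5,3),\ (4,4),\ (6,1,1),\ (5,2,1),\ (4,2,2),\ (5,1,1,1)$$
have at most two candidates. Six sequences remain.

\smallskip
\emph{Valences $(4,2,1,1)$.} The bivalent vertex subdivides the loop or one of the two edges leading to leaves. Its bridge count separates the first candidate from the other two.

\smallskip
\emph{Valences $(3,3,2)$.} The bivalent vertex subdivides an edge of the theta graph, a loop of the dumbbell, or the bridge of the dumbbell. Its bridge count separates off the last candidate. Three others exist only if the trivalent vertices have different genera. Then one has positive genus, and its bridge count separates off the theta graph.

\smallskip
\emph{Valences $(4,3,1)$.} Let $u$ and $u'$ be the vertices of valence four and three, let $h$ be the genus of $u$, and let $q$ be that of the leaf. In $G_1$, the vertices $u$ and $u'$ are joined by three edges. In $G_2$, they are joined by two edges, with a loop at $u$ and the leaf at $u'$. In $G_3$, they are joined by one edge, with a loop at each.

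If $u'$ has positive genus, its bridge counts are $0,1,1$. If $u$ and $u'$ are both rational, then $[G_1]=[G_3]$, since both come from half of a fiber of $\BM_{2,1}\to\BM_2$. If only $u'$ is rational, then $g=h+q+2$, and the function $\beta$ for $u$ satisfies
$$\beta(G_3)-\beta(G_2)=a(\epsilon_1+\epsilon_q),\qquad\beta(G_1)-\beta(G_2)=a\epsilon_q+\epsilon_1+\epsilon_{q+1}.$$
Since $a\geq 4$ and $\epsilon_{q+1}\neq\epsilon_1$, these vectors are not proportional. So the three classes are independent.

\smallskip
\emph{Valences $(3,2,2,1)$.} The graph is a cycle with a path attached. If the bivalent vertices have different genera, their bridge counts determine which lie on the path, leaving at most two candidates. Otherwise the candidates are $G_0,G_1,G_2$, where $G_i$ has $i$ bivalent vertices on the path. By the bridge count, the only possible dependence is $2[G_1]=[G_0]+[G_2]$.

Pair with $\exp(\sum t_b\kappa_b+\sum_{x>0}\delta_x)$. The value on $[G_i]$ is a product over the vertices, of the form $FA^{2-i}B^i$ with $F\neq 0$. Here $A$ and $B$ are the contributions of a bivalent vertex on the cycle and on the path. The dependence would give $F(A-B)^2=0$. But $A\neq B$, by the computation in Lemma~\ref{lem:linear}.

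\smallskip
\emph{Valences $(3,3,1,1)$.} Either the trivalent vertices $u,u'$ are joined twice and each carries a leaf, or they are joined once, one carrying a loop and the other both leaves. If they have equal genera, there are two candidates. Otherwise we may assume that $u$ has genus $h\geq 1$. Its bridge count separates off the graph with both leaves at $u$. If $u'$ has positive genus, the same applies to $u'$. So we may assume that $u'$ is a tripod and that the leaves have genera $p<q$. Then $g=p+q+h+1$, and the values of $\beta$ on the three remaining candidates are
$$X=a\epsilon_p-\epsilon_{q+1},\qquad Y=a\epsilon_q-\epsilon_{p+1},\qquad Z=a\epsilon_{p+q}-\epsilon_1.$$
If $p>1$, the coordinates $\epsilon_1$ and $\epsilon_p$ show that these are affinely independent. If $p=1$, the coordinate $\epsilon_1$ shows that the only possible affine dependence is $(a+1)Y=X+aZ$. It reads $a\epsilon_q-\epsilon_2=(a-1)\epsilon_{q+1}$, which forces $q=2$, $g=5$ and $h=1$. In that case we may use both $a=3$ and $a=13/3$. They require different coefficients in the dependence, so the classes are again independent.

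\smallskip
\emph{Valences $(2,2,2,2)$.} There are three cyclic orders only if the four genera are distinct. Then two opposite vertices have genus at least two. We use a test family of the kind found in \cite{Edidin}. Fix four smooth curves, and let both attaching points vary on each of these two opposite components. This four-dimensional family misses the other two candidates. Near it $\xi_\Gamma$ is an embedding, with normal Chern roots $-\psi-\psi'$. Its intersection with $[\Gamma]$ is therefore a product of two numbers of the form $\int_{C\times C}\psi_1\psi_2=(2h-2)(2h-1)>0$. So the three classes are independent.
\end{proof}

\section{The pseudoeffective cones of $\BM_{g,n}$ for $g\geq 2$}
\label{sec:three}

We now add marked points one at a time.

\begin{theorem}
\label{thm:three}
For $g\geq 2$, every boundary stratum of $\BM_{g,n}$ of codimension $k\leq 3$ is extremal in $\BEff^k(\BM_{g,n})$.
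\end{theorem}

\begin{proof}
Theorem~\ref{thm:face} applies, so we consider a relation $[\Gamma]=\sum c_i[G_i]$.

Call $\Gamma$ \emph{exceptional} if $g=2$ and its core has three edges. Then $\Gamma$ is a theta graph or a dumbbell, with the legs distributed over its two rational vertices. By Lemma~\ref{lem:forget}, each $G_i$ is exceptional too. Forgetting all but two legs and comparing vertex types shows that $G_i$ and $\Gamma$ induce the same partition of the legs. So at most one graph other than $\Gamma$ occurs, and $[\Gamma]$ is extremal.

We show by induction on $n$ that every other graph with at most three edges is isolated. The case $n=0$ is Theorem~\ref{thm:unmarked}. Choose a leg $x$, on a tripod if possible, and forget it. By Lemma~\ref{lem:forget} and induction, each $G_i'$ is equivalent to $\Gamma'$. For a label $\tau=(h,S)$ with $x\notin S$, let $\delta_\tau$ be the boundary divisor having a side with label $(h,S\cup\{x\})$.

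\smallskip
\emph{Case 1: $x$ lies on a tripod of $\Gamma$.} Up to equivalence, each $G_i$ is obtained by inserting $x$ in a gap $e$ of $\Gamma'$. Let $\sigma_e:\BM_{\Gamma'}\to\BM_{g,n}$ be the corresponding gluing map. We compare the numbers $\kappa_1^{d-1}\cdot\sigma_e^*\delta_\tau$.

If $y$ is a leg at a moving vertex and $\tau=(0,\{y\})$, then $\sigma_e^*\delta_\tau$ equals $-\psi_y$ for $e=y$ and vanishes for all other gaps. This settles the case in which $\Gamma$ comes from such a gap, and otherwise excludes such gaps from the relation.

Every other gap contains an edge, and $\Gamma'$ has at most two edges. It is enough to distinguish two gaps $e,f$ that are not exchanged by an automorphism. Each contains exactly one edge, and these edges meet at a moving vertex $B$. Two loops, or two parallel edges, would be exchanged by an automorphism. So we may assume that $e$ contains a bridge from $B$ to a vertex $A$, and that $f$ contains a loop at $B$ or a bridge to a vertex $C$. Only cuts that separate $e$ from $f$ contribute to $\sigma_f^*\delta_\tau-\sigma_e^*\delta_\tau$. Let $\psi$ be the class of the half of $e$ at $B$.

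If $f$ is a loop, take $\tau=(1,\emptyset)$. The difference is the boundary divisor that splits off the loop, plus $\psi$ if $A$ has label $\tau$. If $f$ contains a bridge, then $A$ and $C$ have different labels. We may assume that $a_A\leq a_C$, and take $\tau$ to be the label of $A$. The difference is then $\psi$. In both cases it has positive degree, so $\Gamma$ is isolated.

\smallskip
From now on no leg of $\Gamma$ lies on a tripod. Then $\Gamma$ is obtained by adding $x$ at a vertex $v$ of $\Gamma'$, and $G_i$ by adding it at a vertex $w_i$ of $G_i'$. Comparing vertex types shows that $w_i$ has the same type as $v$.

For a vertex $w$, let $\mu_\tau(w)$ be the degree of $\delta_\tau$ on the corresponding component of a fiber of $\pi$. It is the number of legs and bridges at $w$ whose far side has label $\tau$, minus the number of bridges whose near side has that label. Multiplying the relation by $\delta_\tau$ and pushing forward gives
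\begin{equation}
\label{eq:mu}
\mu_\tau(v)=\sum c_i\,\mu_\tau(w_i).
\end{equation}
Taking $\tau=(0,\{y\})$ shows that each $w_i$ carries the same legs as $v$.

\smallskip
\emph{Case 2: $v$ is a tripod of $\Gamma'$.} If it is the only tripod, we are done. Any other tripod $u$ has no legs. Two tripods without legs would use all six half-edges and make $\Gamma$ exceptional. So $u$ is unique and $v$ carries a leg. Thus $w_i$ lies in the gap containing that leg.

If $v$ is the only vertex of this gap, we are done. The same holds if $v$ has two legs, for then the requirement that $w_i$ carry both determines the gap. Otherwise the gap contains $u$ and $v$, has first Betti number one, and its ends are one leg and one edge. There are two such trivalent graphs: either $u$ has a loop, or $u$ and $v$ are joined twice. At the vertex carrying the leg, $\mu_{(1,\emptyset)}$ is positive in the first and zero in the second. By \eqref{eq:mu}, $\Gamma$ is isolated.

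\smallskip
\emph{Case 3: $v$ is a moving vertex of $\Gamma'$.} We may regard the $w_i$ as vertices of $\Gamma'$. Suppose that one of them, $w$, is not the image of $v$ under an automorphism. Then $v$ and $w$ have the same type and no legs. If they are trivalent, they use all six half-edges and are exchanged by an automorphism. Bivalent vertices on a common cycle are also exchanged, as are leaves that are adjacent or have a common neighbor. So $\Gamma'$ is one of the chains
$$A-v-w-B,\qquad v-A-B-w,$$
where $A$ and $B$ differ in their genus or their legs. In both chains, $v$ and $w$ are the only possibilities for the $w_i$.

In the first chain, we may assume by symmetry that $a_A\leq a_B$. For the label $\tau$ of $A$ we have $\mu_\tau(v)=1$ and $\mu_\tau(w)=0$, contradicting \eqref{eq:mu}.

In the second chain, $A$ and $B$ are moving. Identify the two products of moduli spaces, with $x$ at $v$ and with $x$ at $w$, by exchanging the leaf factors. Let $\tau$ be the label of the side $v-A$, and compare the two pullbacks of $\delta_\tau$. A comparison of areas shows that no cut at a leaf contributes. Cuts that do not separate $v$ from $w$ contribute equally. Among the other cuts, those whose $v$-side has label $\tau$ are the two halves of the middle edge, and those whose $w$-side has label $\tau$ are boundary divisors. The two pullbacks therefore differ by $\psi+\psi'$ plus an effective divisor. So the two classes are different, and $w$ cannot occur.
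\end{proof}

\section{The pseudoeffective cones of $\BM_{0,n}$ and $\BM_{1,n}$}
\label{sec:one}

In genus one a graph can be recovered, up to equivalence, from its images with at most six legs. This lets us treat all codimensions at once.

\begin{theorem}
\label{thm:one}
For $g\leq 1$, every boundary stratum of $\BM_{g,n}$ is extremal in the pseudoeffective cone.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:face}, it suffices to show that every graph is isolated. Attaching a tripod with a loop at the last leg turns a relation in genus zero into one in genus one, and it does not identify inequivalent graphs. So we may assume that $g=1$.

Let $[\Gamma]=\sum c_i[G_i]$ be a relation. By Lemma~\ref{lem:forget}, for every nonempty set $S$ of legs the images of all these strata in $\BM_{1,S}$ have the same dimension. Let $r(S)$ be this dimension minus the dimension of the image in $\BM_{1,1}$.

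Either all the graphs have an elliptic vertex, or all have a cycle. Call the elliptic vertex, or each vertex of the cycle, \emph{central}. A \emph{branch} of a vertex is the set of legs lying beyond one of its edges or legs that point away from the center. We have $r(\{x,y\})=1$ exactly when $x$ and $y$ lie in different branches of one central vertex. If $r$ vanishes on the three pairs in $\{x,y,z\}$, then $r(\{x,y,z\})=1$ exactly when these legs lie in three different branches of one noncentral vertex.

Two such pairs belong to the same vertex exactly when they are linked by a chain of such pairs, consecutive ones sharing a leg. The same holds for triples, with consecutive ones sharing two legs. So $r$ determines the moving vertices and their branches. The inclusions among these sets determine the gaps away from the cycle. If there is at most one moving central vertex, they determine the graph up to equivalence.

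Otherwise it remains to find the cyclic order of the moving central vertices and the distribution of the other legs over the gaps between them. Up to reflection, these are determined by the following data: for moving central vertices $u,v$ and legs $x,y$ outside their branches, whether $\{u,v\}$ separates $x$ from $y$.

Suppose that this happens in one graph of the relation. Keep only $x$, $y$, two legs in different branches of $u$, and two in different branches of $v$. We obtain a relation among surfaces in $\BM_{1,6}$, in which $u$ and $v$ are the only moving vertices. Every graph in it is equivalent to one of two cycles of length four, with $x$ and $y$ on tripods. In the first these tripods are opposite, and in the second they are adjacent.

Both surfaces lie in the locus $Z$ of nonseparating nodes of the universal curve $\BM_{1,6}\to\BM_{1,5}$ that forgets $x$. This is a smooth substack of codimension two. Its normal bundle has second Chern class $\psi\psi'$, the product of the cotangent classes at the two branches of the node. Hence $Z$ has degree one on the first surface and degree zero on the second. The two classes are different, so only one of them appears in the relation. Thus the separation data of $\Gamma$ and of all the $G_i$ agree.
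\end{proof}

\section{Non-extremal boundary strata}
\label{sec:non}

We finish by showing that the range is sharp. The construction pushes forward the relation on $\BM_{0,5}$ that underlies the example with unordered points in \cite[Remark 6.3]{CC}. For $k=3g-4+n$, non-extremal strata were found in \cite{Choi1}.

\begin{theorem}
\label{thm:non}
Let $g\geq 2$ and $k<3g-3+n$. Suppose that $k\geq 4$ if $n\geq 1$, and that $k\geq 5$ if $n=0$. Then some boundary stratum of codimension $k$ is not extremal in $\Eff^k(\BM_{g,n})$.
\end{theorem}

\begin{proof}
Take a rational vertex with half-edges $1,\dots,5$, and join $1$ and $2$ to form a loop. We attach it to a connected stable graph $R$ so that $3$ and $4$ go to the same vertex.

If $n\geq 1$, let $5$ be a leg. Then $R$ has genus $g-2$ and $n+1$ legs, and we want it to have $k-4$ edges. If $n=0$, attach $5$ to $R$ as well. Then $R$ has genus $g-3$ and three legs, and we want it to have $k-5$ edges. In both cases the required number of edges lies between zero and the dimension of the relevant moduli space. So we obtain $R$ by contracting edges in a trivalent graph in which the two chosen legs share a vertex.

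The resulting graph has $k-1$ edges. Let $G_{ij}$ be its degeneration along the divisor $D_{ij}\subset\BM_{0,5}$. There is an automorphism exchanging $1$ with $2$ and $3$ with $4$, so $[G_{13}]=[G_{24}]$. The linear equivalence $D_{12}+D_{34}\sim D_{13}+D_{24}$ therefore gives
$$2[G_{13}]=[G_{12}]+[G_{34}].$$

The two classes on the right have the same $\kappa_1$-degree. The divisor $\delta_{1,\emptyset}$ of unmarked genus one tails contributes exactly $D_{12}$ on the factor $\BM_{0,5}$. Here we use that $(g,n)\neq(2,1)$, which follows from $4\leq k<3g-3+n$. Since $D_{12}\cdot(D_{12}-D_{34})=-2$, we obtain, with $d=3g-3+n-k$,
$$\delta_{1,\emptyset}\,\kappa_1^{d-1}\cdot\big([G_{12}]-[G_{34}]\big)=-2\int_{\BM_R}\kappa_1^{d-1}\neq 0.$$
So these classes are not proportional, and $[G_{13}]$ is not extremal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorems~\ref{thm:unmarked}, \ref{thm:three} and~\ref{thm:one} show that (c) implies (b). Clearly (b) implies (a), and (a) implies (c) by Theorem~\ref{thm:non}.
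\end{proof}

\begin{thebibliography}{99}

\bibitem{ACV} D.~Abramovich, A.~Corti and A.~Vistoli, \emph{Twisted bundles and admissible covers}, Comm. Algebra \textbf{31} (2003).

\bibitem{ACG} E.~Arbarello, M.~Cornalba and P.~Griffiths, \emph{Geometry of algebraic curves, Volume II}, Springer, 2011.

\bibitem{Birkar} C.~Birkar, \emph{The augmented base locus of real divisors over arbitrary fields}, Math. Ann. \textbf{368} (2017).

\bibitem{Blankers} V.~Blankers, \emph{Extremality of rational tails boundary strata in $\BM_{g,n}$}, arXiv:2002.12403.

\bibitem{BGP} J.~Bryan, T.~Graber and R.~Pandharipande, \emph{The orbifold quantum cohomology of $\bbC^2/\mathbb Z_3$ and Hurwitz--Hodge integrals}, J. Algebraic Geom. \textbf{17} (2008).

\bibitem{CC} D.~Chen and I.~Coskun, \emph{Extremal higher codimension cycles on moduli spaces of curves}, Proc. Lond. Math. Soc. \textbf{111} (2015), arXiv:1407.3450.

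\bibitem{Chiodo} A.~Chiodo, \emph{Towards an enumerative geometry of the moduli space of twisted curves and $r$th roots}, Compos. Math. \textbf{144} (2008).

\bibitem{Choi1} D.~Choi, \emph{Extremal effective curves and non-semiample line bundles on $\overline{\mathrm M}_{g,n}$}, arXiv:2511.02019.

\bibitem{Choi2} D.~Choi, \emph{Extremal effective cycles and nef line bundles on $\overline{\mathrm M}_{g,n}$}, arXiv:2606.25576.

\bibitem{CornalbaHarris} M.~Cornalba and J.~Harris, \emph{Divisor classes associated to families of stable varieties, with applications to the moduli space of curves}, Ann. Sci. \'Ecole Norm. Sup. \textbf{21} (1988).

\bibitem{Demailly} J.-P.~Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.

\bibitem{DinhSibony} T.-C.~Dinh and N.~Sibony, \emph{Pull-back of currents by holomorphic maps}, Manuscripta Math. \textbf{123} (2007).

\bibitem{Edidin} D.~Edidin, \emph{The codimension-two homology of the moduli space of stable curves is algebraic}, Duke Math. J. \textbf{67} (1992).

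\bibitem{Fedorchuk} M.~Fedorchuk, \emph{Cyclic covering morphisms on $\overline M_{0,n}$}, arXiv:1105.0655.

\bibitem{GKM} A.~Gibney, S.~Keel and I.~Morrison, \emph{Towards the ample cone of $\overline M_{g,n}$}, J. Amer. Math. Soc. \textbf{15} (2002).

\bibitem{Griffiths} P.~Griffiths, \emph{Periods of integrals on algebraic manifolds, III}, Publ. Math. IH\'ES \textbf{38} (1970).

\bibitem{Keel} S.~Keel, \emph{Basepoint freeness for nef and big line bundles in positive characteristic}, Ann. of Math. \textbf{149} (1999).

\bibitem{KeelSadun} S.~Keel and L.~Sadun, \emph{Oort's conjecture for $A_g\otimes\bbC$}, J. Amer. Math. Soc. \textbf{16} (2003).

\bibitem{Kollar} J.~Koll\'ar, \emph{Projectivity of complete moduli}, J. Differential Geom. \textbf{32} (1990).

\bibitem{Lazarsfeld} R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem{OortSteenbrink} F.~Oort and J.~Steenbrink, \emph{The local Torelli problem for algebraic curves}, Journ\'ees de G\'eom\'etrie Alg\'ebrique d'Angers, 1980.

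\bibitem{Schaffler} L.~Schaffler, \emph{On the cone of effective $2$-cycles on $\overline M_{0,7}$}, Eur. J. Math. \textbf{1} (2015).

\end{thebibliography}

\end{document}
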